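\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newenvironment{algo}[1]
 {\par\medskip\noindent\begin{minipage}{\textwidth}\hrule\smallskip
  \textbf{Algorithm} #1\smallskip\hrule\smallskip}
 {\smallskip\hrule\end{minipage}\par\medskip}

\title{Aggregating top-lists from scratch:\\
A short approximation scheme via square roots of scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

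\begin{document}
\maketitle

\begin{abstract}
In top-list aggregation, each voter ranks some of the candidates and leaves the
others tied at the bottom, and one seeks a complete ranking that contradicts as
few pairwise preferences as possible. Mathieu and Mauras obtained a PTAS for
this problem by reducing it to the Mathieu--Schudy scheme for feedback arc set
in tournaments. We give a short proof of their theorem that relies on no
earlier approximation algorithm.
\begin{itemize}
\item We give each candidate a mass, the square root of its score, and show that
the weight of a pair can be capped at three times the product of the masses at
no loss. This replaces the random partition by scores.
\item We analyze local search followed by divide-and-conquer by looking, for
each candidate, at just one node of the recursion. This replaces the analysis
of the Mathieu--Schudy scheme.
\item As a by-product, the dependence of the running time on $1/\eps$ drops
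from doubly to singly exponential.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Context.}
Merging several rankings into one is a basic task in voting and in information
retrieval. The usual objective, due to Kemeny, charges one unit whenever the
output and a voter disagree on a pair of candidates. Minimizing it is NP-hard,
even with three voters \cite{Pet26}, so we look for approximations.

\subsection{Rank aggregation.}
When all votes are complete, there are simple constant-factor algorithms such as
\textsc{KwikSort} \cite{ACN08}, and there is a polynomial-time approximation
scheme (PTAS) due to Kenyon-Mathieu and Schudy \cite{KMS07,MS09}. Their scheme
starts from a constant-factor approximation, improves it by moving single
candidates, and splits it at random until the pieces have high cost. It then
solves each piece with an additive approximation algorithm \cite{AFK02,FK99}.
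The hard part is to show that the splitting loses little. Later work has adapted
that analysis \cite{Ail12} or used the scheme as a black box \cite{KS09}.

\subsection{Top-list aggregation.}
Ailon \cite{Ail10} introduced the problem \textsc{Top-Agg}, in which a vote may
leave candidates unranked, and asked whether it has a PTAS. Mathieu and Mauras
\cite[Section~7]{MM20} proved that it does. They cut the range of scores at
random thresholds and run the scheme of \cite{MS09} on each class. Their
algorithm is a $(1+\eps)$-approximation in expectation and takes time
\[
\mathcal O(\eps^{-1}n^3\log n)+n\exp(\exp(\mathcal O(1/\eps))).
\]
It can be made deterministic at an extra cost of
$\exp(\log n\cdot\exp(\mathcal O(1/\eps)))$. The reduction is short, but a
complete proof includes the whole of the tournament scheme and its subroutines.
We know of no other proof.

\subsection{Our results.}
We prove the following statement, which implies the theorem of Mathieu and
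Mauras with both of its time bounds.

\begin{mainthm}[PTAS for \textsc{Top-Agg}]
For every $0<\eps\le1$, Algorithm \textsc{Cap-then-Improve} returns a
full-ranking whose expected cost is at most $1+\eps$ times the optimum, in time
$\mathcal O(\eps^{-1}n^3\log n)+2^{\poly(1/\eps)}$. A deterministic variant
achieves the same ratio in time $n^{\poly(1/\eps)}$.
\end{mainthm}

The proof consists of three lemmas, and uses nothing beyond first and second
moments. Lemma~\ref{lem:repair} turns the instance into a tournament in which a
pair weighs about the product of two masses. Lemma~\ref{lem:sample} is a
standard additive approximation, proved here in the form we need.
Lemma~\ref{lem:improve} is the core. Picture each candidate travelling from its
current position to its optimal one. If the candidates moved independently,
single moves would reach the optimum, so only pairs whose paths cross matter.
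A candidate that travels a distance $\ell$ crosses few much shorter paths.
Now look at the node of the recursion, of size about $\ell/\eps$, that surrounds
it. Either this node contains few long paths, which can be ignored, or it
contains many, and these pay for an additive approximation of the node.

Several ingredients are borrowed. The combination of single moves, random
splitting and additive approximation comes from \cite{KMS07,MS09}, as does the
idea of charging errors to the displacement between two good rankings.
Inequality~\eqref{eq:budget} is the easy half of the Diaconis--Graham inequality
\cite{DG77}, with element weights as in \cite{KV10}. Lemma~\ref{lem:sample}
follows the sampling method of Goldreich, Goldwasser and Ron \cite{GGR98}.
The facts \eqref{eq:scores} about scores are from \cite{MM20}, where exponential
clocks also appear, for a different purpose. Our contribution is the capping
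lemma and the argument for Lemma~\ref{lem:improve}. We have not optimized the
constants or the degree of the polynomials in $1/\eps$.

\subsection{Bucket orders.}
If votes may contain arbitrary ties, then \eqref{eq:scores} is no longer
available. We make no claim about that more general problem.

\section{Definitions}
The candidates are $[n]=\{1,\dots,n\}$, with $n\ge2$.

\begin{definition}[\textsc{Top-Agg}]
A \emph{top-list} $\pi$ gives the ranks $1,2,\dots$ to some of the candidates,
one candidate per rank, and the rank $\infty$ to the others. A
\emph{full-ranking} is a top-list with no infinite rank. Given a distribution
$p$ over top-lists, let $w_{uv}:=p(\pi_u<\pi_v)$. The problem is to find a
full-ranking $\sigma$ minimizing
\[
K(\sigma,p):=\sum_{u,v\,:\,\sigma_u>\sigma_v}w_{uv}.
\]
The \emph{score} of $v$ is $s_v:=p(\pi_v<\infty)$.
\end{definition}

As in \cite{MM20}, we work in the randomized real RAM model, and time bounds do
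not include reading the votes. (Tabulating $w$ and $s$ takes $\mathcal O(n^2)$
time per vote.) Candidates of score zero can be put last for free, so we assume
that there are none. A vote that prefers $u$ to $v$ must rank $u$, and a vote
that ranks $u$ does not tie it with $v$. Hence, for $u\neq v$,
\begin{equation}\label{eq:scores}
w_{uv}\le s_u\le w_{uv}+w_{vu},\qquad\text{and therefore}\qquad
w_{uv}\ge s_u-s_v.
\end{equation}

\begin{definition}[Mass, Capped cost]
The \emph{mass} of $v$ is $m_v:=\sqrt{s_v}$, and $m(I):=\sum_{v\in I}m_v$. Let
\[
c_{uv}:=\min(w_{uv},\,3m_um_v),\qquad
c(\sigma):=\sum_{u,v\,:\,\sigma_u>\sigma_v}c_{uv}.
\]
For a ranking of a subset $I$, the sum is over pairs in $I$. We write $\OPT(I)$
for the least capped cost of a ranking of $I$, and $\OPT:=\OPT([n])$.
\end{definition}

By \eqref{eq:scores} we have $w_{uv}+w_{vu}\ge\max(s_u,s_v)\ge m_um_v$, so
\begin{equation}\label{eq:product}
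0\le c_{uv}\le 3m_um_v\qquad\text{and}\qquad c_{uv}+c_{vu}\ge m_um_v.
\end{equation}

\begin{definition}[Placement]
A \emph{placement} $x$ gives each candidate $v$ a real position $x_v$. It stands
for the ranking that sorts by position and breaks ties by name, and $c(x)$ is
the capped cost of that ranking. Let $\varphi_{uv}(y,y')\in\{c_{uv},c_{vu}\}$ be
the amount paid by the pair $\{u,v\}$ when $u$ is at $y$ and $v$ is at $y'$, and
let $\varphi_{vv}:=0$.
\end{definition}

We will twice need the effect of moving many candidates at once. Given
placements $a$ and $b$, let $a^S$ agree with $b$ on the set $S$ and with $a$
elsewhere. Define
\[
\lambda_v:=c(a^{\{v\}})-c(a),\qquad
\Delta_{uv}:=\varphi_{uv}(b_u,b_v)-\varphi_{uv}(b_u,a_v)
-\varphi_{uv}(a_u,b_v)+\varphi_{uv}(a_u,a_v).
\]
Checking the contribution of each pair, and using \eqref{eq:product}, we get
\begin{equation}\label{eq:expand}
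c(a^S)=c(a)+\sum_{v\in S}\lambda_v+\sum_{\{u,v\}\subseteq S}\Delta_{uv},
\qquad |\Delta_{uv}|\le 6m_um_v.
\end{equation}

\section{Square roots of scores}
Capping can make a ranking look cheaper than it is. For example, let $n=2$,
and suppose that $99\%$ of the voters rank only candidate $1$ and the rest rank
only candidate $2$. The ranking $[2,1]$ has true cost $0.99$ and capped cost
about $0.30$. However, it is easily repaired into $[1,2]$, of true cost $0.01$.
Such a repair is always possible.

\begin{lemma}\label{lem:repair}
Given a full-ranking $\sigma$, one can compute in time $\mathcal O(n^3)$ a
full-ranking $\sigma'$ with $K(\sigma',p)\le c(\sigma)$.
\end{lemma}

\begin{proof}
Call $(v,u)$ \emph{bad} if $v$ precedes $u$ and $m_u>3m_v$. If no pair is bad,
then every weight that is paid satisfies $w_{uv}\le m_u^2\le3m_um_v$, and the
true and capped costs are equal. So it suffices to remove the bad pairs without
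increasing $c$.

Choose a bad pair $(v,u)$ with $u$ as early as possible, and then $v$ as late
as possible. For each $z$ between them, neither $(z,u)$ nor $(v,z)$ is bad, so
\[
m_v<m_u/3\le m_z\le 3m_v<m_u.
\]
When a candidate $i$ overtakes a candidate $j$, the capped cost decreases by
$g(i,j):=c_{ij}-c_{ji}$. By \eqref{eq:scores} we have $c_{ji}\le m_j^2$ and
$c_{ij}\ge\min(m_i^2-m_j^2,\,3m_im_j)\ge 2m_im_j-2m_j^2$. Thus
$g(i,j)\ge m_j(2m_i-3m_j)$. In particular $g(u,v)>0$, and for $z$ as above,
\begin{align*}
\frac{m_u}{m_v}\,g(z,v)+g(u,z)&\ge m_u(2m_z-3m_v)+m_z(2m_u-3m_z)\\
&=3(m_u-m_z)(m_z-m_v)+m_z(m_u-3m_v)>0.
\end{align*}
Moving $v$ just behind $u$ saves $g(u,v)+\sum_z g(z,v)$, and moving $u$ just
ahead of $v$ saves $g(u,v)+\sum_z g(u,z)$. A positive combination of these two
savings is positive, so one of the moves decreases $c$. We make it, and repeat.

Every pair reversed by either move ends up with its heavier candidate first.
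Hence there are at most $\binom n2$ moves. Each is found in time $\mathcal O(n)$,
by scanning the ranking while keeping the least mass seen so far.
\end{proof}

From now on, ``cost'' means capped cost. Sections~\ref{sec:sample}
and~\ref{sec:improve} use only \eqref{eq:product}.

\section{Additive approximation by sampling}\label{sec:sample}
Let $I$ be a nonempty set of candidates, let $R:=m(I)$, and let $k$ be a positive
integer. A \emph{draw} is an independent random candidate, equal to $u\in I$
with probability $m_u/R$. To \emph{slice} a ranking of $I$, give each $v$ the
position $1+\lfloor k\mu_v/R\rfloor\in[k]$, where $\mu_v$ is the total mass of
the candidates before $v$. Those among them that get the same position as $v$
have total mass less than $R/k$. Hence
\begin{equation}\label{eq:slice}
\sum_{\{u,v\}\text{ in the same slice}}m_um_v\le R^2/k.
\end{equation}

\begin{algo}{\textsc{Sample}$(I,k)$}
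\begin{enumerate}
\item Slice an arbitrary ranking of $I$ into groups $G_1,\dots,G_k$. For each
$i\in[k]$, take a sample $T_i$ of $k^4$ draws.
\item For each of the $N:=k^{k^5}$ ways to guess a position in $[k]$ for every
draw, build a placement as follows. Put each $v\in G_i$ at the position
$j\in[k]$ that minimizes the average, over the draws $u$ of $T_i$, of
$\varphi_{uv}(\text{guess for this draw},\,j)\cdot R/m_u$.
\item Take $(Nk)^2$ pairs $(u,v)$ of fresh draws. \textbf{Output} the placement
$x$ from Step~2 that minimizes the average of
$\varphi_{uv}(x_u,x_v)\cdot R^2/(2m_um_v)$ over these pairs.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:sample}
Algorithm \textsc{Sample} takes time $|I|\cdot2^{\poly(k)}$, and its output has
expected cost at most $\OPT(I)+15R^2/k$. The same cost can be achieved
deterministically in time $n^{\poly(k)}$.
\end{lemma}

\begin{proof}
Suppose that each of $h$ numbers has an unbiased estimate that is an average of
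$q$ independent terms in $[0,M]$, and that we select the number with the least
estimate. It exceeds the true minimum by at most the sum of the $h$ absolute
errors. Each estimate has standard deviation at most $M/\sqrt q$, so
\begin{equation}\label{eq:select}
\text{the expected excess is at most }hM/\sqrt q.
\end{equation}

Let $x^0$ be obtained by slicing an optimal ranking of $I$. By \eqref{eq:slice},
$c(x^0)\le\OPT(I)+3R^2/k$. For $i=1,\dots,k$, obtain $x^i$ from $x^{i-1}$ by
repositioning the candidates of $G_i$ as in Step~2, where the guess for each
draw of $T_i$ is its position in $x^{i-1}$. Then $x^k$ is one of the $N$
placements built by the algorithm.

Condition on $T_1,\dots,T_{i-1}$, which determine $x^{i-1}$, and consider
\eqref{eq:expand} with $a=x^{i-1}$, $b=x^i$ and $S=G_i$. For $v\in G_i$, the
average in Step~2 is an unbiased estimate of $\sum_u\varphi_{uv}(a_u,j)$, the
amount that $v$ would pay if it alone moved to $j$. Its terms lie in
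$[0,3m_vR]$. Staying in place is one of the $k$ options, so \eqref{eq:select}
gives $\E[\lambda_v]\le3m_vR/k$. Summing \eqref{eq:expand} over $i$, and
applying \eqref{eq:slice} to the groups, we obtain
\[
\E[c(x^k)]\le c(x^0)+3R^2/k+6R^2/k\le\OPT(I)+12R^2/k.
\]
In Step~3 the averages are unbiased estimates of $c(x)$, with terms in
$[0,3R^2]$. By \eqref{eq:select} this step loses at most another $3R^2/k$.

The running time is immediate. For the deterministic version, run Step~2 on all
$|I|^{k^5}$ possible samples and compute all costs exactly.
\end{proof}

\section{Combining single moves and sampling}\label{sec:improve}
Fix $\gamma\in(0,1]$ such that $1/\gamma$ is an integer. An \emph{interval} of a
ranking is a set of consecutive candidates.

\begin{algo}{\textsc{Improve}$(\tau)$}
\begin{enumerate}
\item Set $\sigma\gets\tau$. While moving a single candidate can decrease
$c(\sigma)$ by more than $\gamma\,c(\tau)/n$, make such a move.
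\item Give each $v$ an independent exponential \emph{clock} $X_v$ of rate $m_v$.
\textbf{Output} $\textsc{Split}([n])$.
\end{enumerate}
\textsc{Split}$(I)$, for an interval $I$ of $\sigma$:
\begin{itemize}
\item If $I$ is empty, return the empty ranking. Otherwise let the \emph{pivot}
$z$ be the candidate of $I$ with the least clock, and let $I^-$ and $I^+$ be the
parts of $I$ before and after $z$.
\item Return the cheaper of $\textsc{Sample}(I,\gamma^{-5})$ and the
concatenation $\textsc{Split}(I^-),\,z,\,\textsc{Split}(I^+)$.
\end{itemize}
\end{algo}

The $n$ nonempty intervals on which \textsc{Split} is called are the
\emph{nodes}. For example, if $\sigma=[1,2,3,4,5]$ and the clocks are
$0.7,\,0.4,\,0.9,\,0.1,\,0.5$, then the nodes are $\{1,\dots,5\}$, $\{1,2,3\}$,
$\{1\}$, $\{3\}$ and $\{5\}$. For any $t$, every maximal interval $I$ whose
clocks all exceed $t$ is a node. Indeed, a node that strictly contains $I$
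contains a clock at most $t$, so its pivot is outside $I$, and one of its
children contains $I$.

\begin{lemma}\label{lem:improve}
The output of $\textsc{Improve}(\tau)$ has expected cost at most
$\OPT+3000\,\gamma\,c(\tau)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the ranking after Step~1, and let $\sigma^*$ have cost $\OPT$.
Lay out the candidates on the real line in the order $\sigma$, starting at $0$,
as adjacent segments of lengths $m_v$. Let $a_v$ be the midpoint of the segment
of $v$. Define $b_v$ likewise from $\sigma^*$. The \emph{path} $J_v$ is the
closed segment between $a_v$ and $b_v$, and $\ell_v$ is its length.

The length $\ell_v$ is at most the total mass of the candidates $u$ such that
$\sigma$ and $\sigma^*$ disagree on $\{u,v\}$. For such a pair, one ranking pays
$c_{uv}$ and the other pays $c_{vu}$. So \eqref{eq:product} gives
\begin{equation}\label{eq:budget}
D:=\sum_v m_v\ell_v\le2\big(c(\sigma)+c(\sigma^*)\big)\le4c(\tau).
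\end{equation}

\paragraph{Blocks.}
Call a node $I$ \emph{busy} if $\sum_{u\in I}m_u\ell_u\ge\gamma^4m(I)^2$. The
maximal busy nodes are the \emph{blocks}, and the candidates in no block are the
\emph{walls}. The pivot of a node that lies in no block is a wall, so any two
blocks are separated by a wall. By induction on the recursion, the output costs
no more than the ranking obtained from $\sigma$ by reordering each block with
\textsc{Sample}. The blocks are disjoint and depend only on the clocks. Given
the clocks, Lemma~\ref{lem:sample} shows that the expected cost of this ranking
exceeds that of the best reordering within blocks by at most
$15\gamma^5\sum_{B\text{ block}}m(B)^2\le15\gamma D$.

Let $S$ be the set of candidates $v$ such that $J_v$ contains no point $a_z$
with $z$ a wall. In $a^S$ no wall moves and nobody passes a wall, so $a^S$ is a
reordering within blocks. We compare it with $b=a^{[n]}$ using
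\eqref{eq:expand}. Step~1 ensures that $\lambda_v\ge-\gamma c(\tau)/n$ for all
$v$. Let
\[
U_v:=\{u\ne v:\ \Delta_{uv}\ne0,\ \ell_u\le\ell_v\},\qquad
L_v:=m\big(\{u\in U_v:\ \{u,v\}\not\subseteq S\}\big).
\]
Then
\begin{equation}\label{eq:hybrid}
c(a^S)-\OPT=-\sum_{v\notin S}\lambda_v-\sum_{\{u,v\}\not\subseteq S}\Delta_{uv}
\le\gamma\,c(\tau)+6\sum_v m_vL_v.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\E[L_v]\le112\,\gamma\,\ell_v\qquad\text{for every }v.
\end{equation}
Granting this, the output has expected cost at most
$\OPT+\gamma c(\tau)+(672+15)\gamma D$, and \eqref{eq:budget} finishes the
proof. To prove \eqref{eq:claim}, fix $v$ with $U_v\neq\emptyset$ and write
$\ell:=\ell_v$.

\paragraph{The neighborhood of $v$.}
For $z\neq v$ we have $|a_z-a_v|\ge(m_z+m_v)/2$. So if $|a_z-a_v|\le r$, the
segment of $z$ lies within distance $2r$ of $a_v$. Segments do not overlap, hence
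\begin{equation}\label{eq:pack}
m\big(\{z\ne v:\ |a_z-a_v|\le r\}\big)\le4r,\qquad\text{and likewise for }b.
\end{equation}
Let $u\in U_v$. Then \emph{$J_u$ contains $a_v$ or $b_v$}: otherwise moving $u$
from $a_u$ to $b_u$ would not change the order of $u$ and $v$, for either
position of $v$, and $\Delta_{uv}$ would vanish. Symmetrically, $J_v$ contains
$a_u$ or $b_u$. This has three consequences.
\begin{enumerate}
\item[(i)] We have $\ell\ge\min(|a_u-a_v|,|b_u-b_v|)\ge m_v/2$.
\item[(ii)] The paths $J_u$ and $J_v$ lie within distance $2\ell$ of $a_v$. In
particular the interval $W:=\{z:|a_z-a_v|\le2\ell\}$ contains $v$ and $U_v$. By
\eqref{eq:pack} and (i), $m(U_v)\le8\ell$ and $m(W)\le10\ell$.
\item[(iii)] If $\ell_u\le\gamma\ell$, then $|a_u-a_v|\le\gamma\ell$ or
$|b_u-b_v|\le\gamma\ell$. By \eqref{eq:pack}, such $u$ have total mass at most
$8\gamma\ell$.
\end{enumerate}

\paragraph{The node of $v$.}
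Let $t:=\gamma/\ell$. With probability at most $t\,m(W)\le10\gamma$, some clock
in $W$ is at most $t$. In that case we just use $L_v\le8\ell$. Otherwise $W$ lies
in a maximal interval $I$ whose clocks all exceed $t$, and $I$ is a node.
\begin{itemize}
\item If $I$ is busy, then $W$ contains no wall. By (ii), $v$ and all of $U_v$
belong to $S$, so $L_v=0$.
\item If $I$ is not busy, then the candidates $u\in I$ with $\ell_u>\gamma\ell$
have total mass at most $\gamma^4m(I)^2/(\gamma\ell)$. By (iii),
$L_v\le8\gamma\ell+\gamma^3m(I)^2/\ell$.
\end{itemize}
Finally $m(I)=m_v+Y^-+Y^+$, where $Y^+$ is the mass of the longest interval
just after $v$ whose clocks all exceed $t$, and $Y^-$ is the same before $v$.
If $Y^+>y$, then the shortest interval just after $v$ of mass more than $y$ has
all its clocks above $t$. This has probability at most $e^{-ty}$. Hence
$\E[(Y^+)^2]\le2/t^2$, and likewise for $Y^-$. By (i),
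\[
\E\big[(m_v+Y^-+Y^+)^2\big]\le3\,(4\ell^2+4\ell^2/\gamma^2)\le24\,\ell^2/\gamma^2.
\]
Altogether $\E[L_v]\le80\gamma\ell+8\gamma\ell+24\gamma\ell$, which is
\eqref{eq:claim}.
\end{proof}

\section{PTAS for top-list aggregation}
It remains to start from a crude ranking and to improve it repeatedly.

\begin{algo}{\textsc{Cap-then-Improve} with error parameter $\eps$}
\begin{enumerate}
\item Compute the masses and the capped weights, and set
$\gamma\gets1/\lceil9000/\eps\rceil$.
\item Build $\tau$ from front to back, each time appending the remaining
candidate $v$ that minimizes the sum of $c_{uv}$ over the other remaining
candidates $u$.
\item Repeat $r:=1+\lceil\log_2n\rceil$ times: $\tau\gets\textsc{Improve}(\tau)$.
\item Apply Lemma~\ref{lem:repair} to $\tau$ and \textbf{output} the result.
\end{enumerate}
\end{algo}

\begin{theorem}[PTAS for \textsc{Top-Agg}]\label{thm:main}
For every $0<\eps\le1$, Algorithm \textsc{Cap-then-Improve} returns a
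full-ranking whose expected cost $K$ is at most $1+\eps$ times the optimum, in
time $\mathcal O(\eps^{-1}n^3\log n)+2^{\poly(1/\eps)}$. A deterministic variant
achieves the same ratio in time $n^{\poly(1/\eps)}$.
\end{theorem}

\begin{proof}
Each choice in Step~2 adds at most $\OPT$ to the capped cost, because one option
is the remaining candidate that comes first in an optimal ranking. So Step~3
starts with $c(\tau)\le n\cdot\OPT$. Let $\eta:=\eps/3\ge3000\gamma$. By
Lemma~\ref{lem:improve}, after Step~3,
\[
\E[c(\tau)]\le\Big(\frac1{1-\eta}+\eta^rn\Big)\OPT\le(1+2\eta+\eta)\,\OPT
=(1+\eps)\,\OPT.
\]
The true cost of the output is at most $c(\tau)$ by Lemma~\ref{lem:repair}, and
$\OPT\le\min_\sigma K(\sigma,p)$ since $c_{uv}\le w_{uv}$. This proves the
approximation ratio.

Steps 1, 2 and 4 take time $\mathcal O(n^3)$. A call to \textsc{Improve} makes at
most $n/\gamma$ single moves, and each is found in time $\mathcal O(n^2)$ using
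prefix sums. At each of its $n$ nodes, it spends $\mathcal O(n^2)$ comparing two
costs and $nF$ in \textsc{Sample}, where $F=2^{\poly(1/\eps)}$. The total is
$\mathcal O(\eps^{-1}n^3\log n+Fn^2\log n)$. The second term is absorbed by the
first if $n\ge F$, and is $\mathcal O(F^4)$ otherwise.

For the deterministic variant, use the deterministic version of \textsc{Sample},
and let \textsc{Split} try every pivot, storing its answer for each of the
$\mathcal O(n^2)$ intervals of $\sigma$. By induction on the length of the
interval, the answer is at least as good as with any choice of clocks. So the
bound of Lemma~\ref{lem:improve} holds with certainty, and the running time is
$n^{\poly(1/\eps)}$.
\end{proof}

\end{document}
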